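\documentclass[a4paper,british]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{babel,amssymb,mathrsfs,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{reminder}[thm]{Reminder}
\newtheorem{setting}[thm]{Setting}
\setlist[enumerate]{label=(\thethm.\arabic*),leftmargin=*}

\newcommand{\cC}{\mathcal C}
\newcommand{\bC}{\mathbb C}
\newcommand{\sF}{\mathscr F}
\newcommand{\sL}{\mathscr L}
\newcommand{\rd}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\img}{img}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\divisor}{div}

\title{Gauss maps and the irregularity of special $\cC$-pairs}
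\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kebekus, Rousseau and Touzet proved that a special $\cC$-pair has augmented
irregularity at most equal to its dimension, provided that it is projective and
dlt, or compact Kähler and locally uniformizable. We give a short proof of their
theorem. A single Gauss map produces the required Galois-invariant Bogomolov
sheaf, and singularities need to be examined in dimension two only.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In Campana's theory \cite{Cam04}, a compact Kähler manifold is \emph{special} if
no rank-one sheaf of $p$-forms, $p\geq 1$, has Kodaira-Iitaka dimension $p$.
This note is concerned with the number of $1$-forms that special manifolds and
special $\cC$-pairs can carry.

\subsubsection*{Irregularities of manifolds}

Campana showed that a special manifold has surjective Albanese map, and that its
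finite étale covers are again special. None of these covers can therefore have
more independent $1$-forms than its dimension, \cite[Sect.~5.2]{Cam04}.

\subsubsection*{Irregularities of pairs}

For $\cC$-pairs, one allows ramified covers and counts only those forms that are
\emph{adapted}, in the sense recalled in Section~\ref{sec:adapted}.

\begin{defn}[Augmented irregularity, {\cite[Def.~6.1]{KR24a}}]
The \emph{augmented irregularity} $q^+(X,D)$ of a compact $\cC$-pair is the
supremum of the numbers $h^0\bigl(Y,\Omega^{[1]}_{(X,D,\gamma)}\bigr)$, taken over
all covers $\gamma:Y\to X$.
\end{defn}

Kebekus and Rousseau conjectured that Campana's bound holds for this invariant,
\cite[Conj.~6.17]{KR24a}, and established it for a smaller invariant defined
through Albanese varieties, \cite{KR24b}.

\subsection{Main result}

We give a new proof of the following theorem of Kebekus, Rousseau and Touzet.

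\begin{thm}[Bound on the augmented irregularity, {\cite[Thm.~1.3]{KRT26}}]\label{thm:main}
A special $\cC$-pair $(X,D)$ satisfies $q^+(X,D)\leq\dim X$ in each of the
following two cases.
\begin{enumerate}
\item\label{il:unif} The space $X$ is compact Kähler and the pair is locally
  uniformizable.
\item\label{il:dlt} The space $X$ is projective and the pair is dlt.
\end{enumerate}
\end{thm}

\subsection{Outline of the proof}

Let $V$ be the space of adapted $1$-forms on a Galois cover $Y$ of $X$, and
suppose that $\dim V>\dim X$. The proof has three parts.

Section~\ref{sec:log} shows that the forms in $V$ are logarithmic on a resolution
of $Y$. In the dlt case, we restrict to a general surface to see that they are
closed, and then to a general curve to see that they are logarithmic. This takes
the place of the extension theorem \cite[Thm.~1.6]{KRT26}, whose proof combines
work of Núñez \cite{Nun24}, the structure of dlt pairs in codimension two, and a
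logarithmic version of Flenner's theorem. That extension theorem is more precise
than our statement. We neither use nor reprove it.

Section~\ref{sec:gauss} considers the Gauss map
$y\mapsto\{\sigma\in V:\sigma(y)=0\}$ and the subspace $U\subseteq V$ of forms
that vanish on the tangent spaces to its fibres. If $U$ spans a sheaf of rank
$p$, then the $p$-fold wedge products of forms in $U$ define a map with image of
dimension at least $p$. Since $U$ is canonical, it is Galois-stable. By contrast,
\cite[Sects.~3 and 6]{KRT26} chooses a strict wedge subspace in the sense of
Catanese \cite{Cat91}, and must then control the sum of its Galois conjugates.

Section~\ref{sec:proof} takes norms of these wedge products and obtains a sheaf
on $X$ that contradicts specialness.

\begin{rem}[Relation to earlier work]
The plan of constructing an invariant Bogomolov sheaf from logarithmic forms on a
Galois cover is taken from \cite{KRT26}. So is the observation that a form
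vanishing along one fibre of such a map annihilates all fibres,
\cite[Props.~2.21 and 6.6]{KRT26}. For subvarieties of Abelian varieties, the
link between the Gauss map and Ueno's fibration \cite[Sect.~10]{Uen75} is
classic, see \cite[Sect.~4]{GH79}. Lemmas~\ref{lem:unif} and \ref{lem:surface}
are known and are proved here for completeness. Closed $1$-forms are known to
extend well to resolutions, compare \cite{Jor14}, and the use of norms is
standard. What we add is the canonical subspace $U$ and the reduction to surfaces
and curves. No result of \cite{KRT26} or \cite{Nun24} enters the proof.
\end{rem}

\section{Notation and known results}

\subsection{Global conventions}

Our terminology is that of \cite{KR24a} and \cite{KM98}. A \emph{$\cC$-pair}
$(X,D)$ consists of a normal analytic variety and a divisor
$D=\sum(1-\frac1{m_i})D_i$ with $m_i\in\{2,3,\dots,\infty\}$. We write
$n:=\dim X$. A \emph{cover} is a finite surjective morphism of normal varieties.
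Covers are open maps, and every cover is dominated by a Galois cover.

A \emph{resolution} is a projective bimeromorphic morphism from a manifold. If
$X$ is compact Kähler, then so is every resolution of a cover of $X$,
\cite{Var89}, and likewise if $X$ is projective. We use the same letter for a
meromorphic form and its pull-backs to covers and resolutions.

A \emph{uniformization} of $(X,D)$ is a cover $u:Z\to X$ where $Z$ is smooth and
$u^*\rd D$ has normal crossing support, which ramifies to order $m_i$ over every
$D_i$ with $m_i<\infty$, and which has no branch divisor outside $\supp D$,
\cite[Def.~2.28]{KR24a}. The pair is \emph{locally uniformizable} if
uniformizations exist locally in the analytic topology.

\subsection{Adapted tensors}\label{sec:adapted}

We recall the sheaves of \cite[Sects.~3 and 4]{KR24a} in coordinates. Let
$X^\circ\subseteq X$ be the open set where $X$ and $\supp D$ are smooth. Its
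complement has codimension at least two. Cover $X^\circ$ by charts $W$ in which
$D=(1-\frac1m)\{z_1=0\}$ for some $m\in\{1,2,\dots,\infty\}$, and set
\[
  e_1:=z_1^{1/m}\cdot\frac{dz_1}{z_1},\qquad e_2:=dz_2,\quad\dots,\quad e_n:=dz_n.
\]
Let $\gamma:Y\to X$ be a cover. A meromorphic section of $\Sym^k\Omega^p$ on $Y$
is \emph{adapted} if, on every $\gamma^{-1}(W)$, its coefficients in the basis
induced by $e_1,\dots,e_n$ are locally bounded. Each coefficient is a meromorphic
function times a power of $z_1^{1/m}$. Since $Y$ is normal, it suffices to test
boundedness at general points of prime divisors.

Adapted tensors form the reflexive sheaf
$\Sym^{[k]}_\cC\Omega^{[p]}_{(X,D,\gamma)}$, written
$\Omega^{[p]}_{(X,D,\gamma)}$ if $k=1$. The following properties are immediate
from the description.

\begin{reminder}[Operations on adapted tensors]\label{rem:adapted}
Wedge products and symmetric products of adapted forms are adapted. A tensor is
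adapted if and only if its pull-back to a further cover is. If $\gamma$ is
Galois, then the Galois group acts on the adapted tensors, and the invariant ones
are the pull-backs of the adapted tensors for $\gamma=\Id_X$.
\end{reminder}

\subsection{Special pairs}

Let $X$ be compact and let $\sF\subseteq\Omega^{[p]}_{(X,D,\Id)}$ be coherent of
rank one. Write $\Sym^{[k]}_\cC\sF$ for the saturation of the $k$-th power of
$\sF$ in $\Sym^{[k]}_\cC\Omega^{[p]}_{(X,D,\Id)}$. The number $\kappa_\cC(\sF)$ is
the largest dimension of the image of $X$ under the meromorphic maps defined by
these sheaves.

A log canonical $\cC$-pair with $X$ compact Kähler is \emph{special} if
$\kappa_\cC(\sF)<p$ for all $p\geq1$ and all such $\sF$. In
\cite[Def.~6.16]{KR24a} this is phrased as the absence of \emph{Bogomolov
sheaves}, those with $\kappa_\cC(\sF)=p$. The two formulations agree because
$\kappa_\cC(\sF)\leq p$ always holds, by the Bogomolov-Sommese theorem
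\cite[Thm.~1.2]{Gra15}, \cite[Thm.~6.14]{KR24a}.

\subsection{Logarithmic forms}

We need two facts from Hodge theory.

\begin{reminder}[Logarithmic $1$-forms, {\cite[Sect.~3.2]{Del71}, \cite{Nog95}}]
Let $\Delta$ be a reduced snc divisor on a compact Kähler manifold $M$.
\begin{enumerate}
\item\label{il:closed} Every global section of $\Omega^1_M(\log\Delta)$ is closed.
\item\label{il:hodge} If $M$ is projective, then passing to cohomology classes
  gives an isomorphism
  \[
    H^0\bigl(M,\Omega^1_M(\log\Delta)\bigr)\oplus\overline{H^0\bigl(M,\Omega^1_M\bigr)}
    \;\cong\;H^1(M\setminus\Delta,\bC).
  \]
\end{enumerate}
\end{reminder}

\section{Adapted forms have logarithmic poles}\label{sec:log}

The assumptions on the singularities are used in this section only.

\begin{prop}[Logarithmic poles]\label{prop:log}
Let $(X,D)$ be a $\cC$-pair satisfying \ref{il:unif} or \ref{il:dlt}. Let
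$\gamma:Y\to X$ be a cover, $\sigma$ an adapted $1$-form on $Y$ and $\pi:M\to Y$
a resolution. If $\Delta\subset M$ is a reduced snc divisor containing the poles
of $\sigma$, then $\sigma\in H^0\bigl(M,\Omega^1_M(\log\Delta)\bigr)$.
\end{prop}

\subsection{Locally uniformizable pairs}

The following lemma is a simple instance of the pull-back results in
\cite[Sect.~5]{KR24a}.

\begin{lem}[The locally uniformizable case]\label{lem:unif}
Proposition~\ref{prop:log} holds in Case~\ref{il:unif}.
\end{lem}

\begin{proof}
Since $\Omega^1_M(\log\Delta)$ is locally free, it suffices to show that $\sigma$
has at worst a logarithmic pole along any given prime divisor $P\subset M$.
Choose a uniformization $u:Z\to X'$ of an open set $X'\subseteq X$ that meets the
image of $P$. Let $Y'$ be the normalization of $Y\times_XZ$ and $M'$ that of
$M\times_YY'$. As covers are open, all components of $Y'$ and $M'$ have dimension
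$n$.

Take local coordinates on $Z$ with $\supp u^*\rd D\subseteq\{w_1\cdots w_n=0\}$.
On the corresponding open subset of $Y'$, write
\[
  \sigma=\sum_i a_i\cdot\frac{dw_i}{w_i}.
\]
Near a general point of any prime divisor in $Z$, the forms $u^*e_j$ are
holomorphic combinations of the $dw_i/w_i$. Indeed, if $m<\infty$, then
$z_1\circ u$ has a holomorphic $m$-th root there and $e_1=m\cdot d(z_1^{1/m})$.
If $m=\infty$, then $z_1\circ u$ is a unit times a monomial in the $w_i$. The
$a_i$ are thus bounded in codimension one, and hence holomorphic on the normal
space $Y'$.

The $a_i$ and $w_i$ pull back to holomorphic functions on $M'$, so $\sigma$ has
at worst a logarithmic pole along a prime divisor $P'\subset M'$ lying over $P$.
At a general point of $P'$, the finite map $M'\to M$ reads
$(t_1,\dots,t_n)\mapsto(t_1^r,t_2,\dots,t_n)$ and identifies
$\Omega^1_{M'}(\log P')$ with the pull-back of $\Omega^1_M(\log P)$. The claim
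follows.
\end{proof}

\subsection{Dlt surfaces}

The next lemma is the usual index-one cover argument.

\begin{lem}[Uniformization of dlt surfaces]\label{lem:surface}
Every algebraic dlt $\cC$-pair $(X,D)$ of dimension two is locally uniformizable.
\end{lem}

\begin{proof}
Let $x\in X$. If the pair is snc at $x$, take $m_i$-th roots of the local
equations of those $D_i$ with $m_i<\infty$. Otherwise, the definition of dlt
\cite[Def.~2.37]{KM98} says that all divisors with centre $x$ have discrepancy
$>-1$. Shrinking $X$, we may then assume that $(X,D)$ is plt and that
$r(K_X+D)=\divisor(g)$ for a rational function $g$ and an integer $r>0$.

Let $v:X'\to X$ be the normalization of $X$ in the field $\bC(X)(g^{1/r})$. The
ramification order of $v$ over a prime divisor is the denominator of its
coefficient in $K_X+D$. This is $m_i$ for $D_i$ with $m_i<\infty$, and one for
all other divisors. With $D':=v^*\rd D$, it follows that
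\[
  K_{X'}+D'=v^*(K_X+D)=\divisor(g^{1/r})
\]
is Cartier. The discrepancies of exceptional divisors over $(X',D')$ are
therefore integers, and they are $>-1$ by \cite[Prop.~5.20]{KM98}. So $(X',D')$
is canonical.

By \cite[Thm.~4.5]{KM98}, there are two possibilities at a point $x'$ over $x$.
Either $X'$ and $D'$ are smooth at $x'$, and $v$ gives a local uniformization. Or
$x'\notin\supp D'$ and $X'$ has a Du Val singularity there. In that case
$(X',x')$ is the quotient of $(\bC^2,0)$ by a finite group acting freely in
codimension one, \cite[Prop.~4.18]{KM98}, and we compose $v$ with the quotient
map.
\end{proof}

\subsection{Proof of Proposition~\ref*{prop:log}}

By Lemma~\ref{lem:unif}, we may assume that $X$ is projective and $(X,D)$ is dlt.

\subsubsection*{Step 1: The form is closed}

This is trivial if $n=1$. If $n=2$, it follows from Lemmas~\ref{lem:surface} and
\ref{lem:unif} and from \ref{il:closed}. If $n\geq3$, let $S\subset X$ be a
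surface cut out by general very ample divisors. By Bertini's theorem, applied to
$X$ and to a log resolution, $(S,D|_S)$ is a dlt $\cC$-pair, compare
\cite[Lem.~5.17]{KM98}. Let $T\to S$ be the cover obtained by normalizing
$\gamma^{-1}(S)$.

The set $S\setminus X^\circ$ is finite, and inside $X^\circ$ the surface $S$ is
smooth and transversal to $\supp D$. We may thus choose the charts of
Section~\ref{sec:adapted} so that $S=\{z_3=\dots=z_n=0\}$. Then $e_1,e_2$
restrict to the corresponding basis for $(S,D|_S)$, and the other $e_j$ restrict
to zero. Bounded coefficients stay bounded, so $\sigma|_T$ is adapted. By the
case $n=2$, we have $d\sigma|_T=0$. Since $T$ can be chosen to pass through a
general point of $Y$ with general tangent plane, $d\sigma=0$.

\subsubsection*{Step 2: The form is logarithmic}

By Step~1 and \ref{il:hodge}, we can write
\[
  [\sigma]=[\alpha]+[\overline\beta]\in H^1(M\setminus\Delta,\bC),
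\]
with $\alpha\in H^0\bigl(M,\Omega^1_M(\log\Delta)\bigr)$ and
$\beta\in H^0\bigl(M,\Omega^1_M\bigr)$. We show that $\sigma=\alpha$.

Let $Y^\circ\subseteq Y$ be the open set over which $\pi$ is an isomorphism, and
view it as a subset of $M$. The forms $e_j$, and hence $\sigma$, have at worst
logarithmic poles along every prime divisor of $Y$. So $\sigma$ is a section of
$\Omega^1_M(\log\Delta)$ over $Y^\circ$. Since $Y$ is normal,
$Y\setminus Y^\circ$ has codimension at least two, and a general complete
intersection curve $C\subseteq Y$ is a smooth projective curve contained in
$Y^\circ$.

The restriction $(\sigma-\alpha)|_C$ is then a logarithmic form on
$(C,C\cap\Delta)$, and its class in $H^1(C\setminus\Delta,\bC)$ is that of
$\overline\beta|_C$. The sum in \ref{il:hodge} is direct for $C$, so
$(\sigma-\alpha)|_C=0$. Since $C$ can be chosen to pass through a general point
in a general direction, $\sigma=\alpha$. \qed

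\section{The Gauss map of a space of logarithmic forms}\label{sec:gauss}

\begin{setting}[Gauss map]\label{set:gauss}
Let $M$ be a connected compact Kähler manifold, $\Delta$ a reduced snc divisor
and $V\subseteq H^0\bigl(M,\Omega^1_M(\log\Delta)\bigr)$ a subspace with
$\dim V>\dim M$. At general points $x\in M$, the spaces
\[
  K_x:=\{\sigma\in V:\sigma(x)=0\}
\]
have a constant dimension $k>0$. They define the meromorphic \emph{Gauss map}
\[
  f:M\dashrightarrow\Gr(k,V),\qquad x\mapsto K_x.
\]
Let $U\subseteq V$ be the subspace of forms that annihilate $\ker df$ at general
points, and let $p$ be the dimension of $\{\sigma(x):\sigma\in U\}$ for general
$x$. The space
\[
  L:=\img\Bigl(\textstyle\bigwedge^pU\to H^0\bigl(M,\Omega^p_M(\log\Delta)\bigr)\Bigr)
\]
generates a sheaf of rank one. Write $\varphi_L$ for the associated meromorphic
map.
\end{setting}

\begin{prop}[Linear system defined by the Gauss map]\label{prop:gauss}
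In Setting~\ref{set:gauss}, we have $\dim\img\varphi_L\geq p\geq1$.
\end{prop}

\begin{proof}
The statement concerns general points only. Blowing up $M$ and enlarging
$\Delta$, we may therefore assume that $f$ is holomorphic. By continuity, the
forms in the subspace $f(x)\subseteq V$ then vanish at $x$, as sections of
$\Omega^1_M(\log\Delta)$, for \emph{every} $x\in M$.

\subsubsection*{Step 1: The general $K_x$ is contained in $U$}

Let $x$ be general and let $\sigma\in K_x$. The fibre $F:=f^{-1}(f(x))$ is a
compact submanifold with no component inside $\Delta$, and $\sigma$ vanishes at
all points of $F$. The residue of $\sigma$ along a component of $\Delta$ is a
holomorphic function on a compact connected manifold, hence constant. It is zero
if the component meets $F$. So $\sigma$ is holomorphic near $F$.

The form $\sigma$ is closed by \ref{il:closed} and restricts to zero on $F$. On a
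tubular neighbourhood of $F$, it is therefore the differential of a holomorphic
function $h$. As $f$ is proper, this neighbourhood contains all nearby fibres.
These are compact, so $h$ is locally constant on each of them. Consequently
$\sigma$ annihilates $\ker df$ on a non-empty open set. By the identity
principle, $\sigma\in U$.

\subsubsection*{Step 2: End of proof}

Since $k>0$, Step~1 gives $U\neq0$, so $p\geq1$. At a general point $x$, the
values of the forms in $U$ lie in the annihilator of $\ker df$, which has
dimension $\dim\img f$. Hence $p\leq\dim\img f$.

By Step~1 again, $K_x$ is the kernel of the evaluation map $U\to T^*_xM$. The map
$\varphi_L$ thus sends $x$ to the one-dimensional quotient
$\bigwedge^pU\to\bigwedge^p(U/K_x)$, which is the Plücker point of
$K_x\subseteq U$. It follows that $\dim\img\varphi_L=\dim\img f\geq p$.
\end{proof}

\section{Proof of Theorem~\ref*{thm:main}}\label{sec:proof}

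Let $(X,D)$ satisfy \ref{il:unif} or \ref{il:dlt}, and suppose that
$q^+(X,D)>n$. We show that the pair is not special.

\subsection*{Step 1: Setup}

Adapted forms remain adapted on further covers. There is thus a Galois cover
$\gamma:Y\to X$, with group $G$ of order $d$, for which
$V:=H^0\bigl(Y,\Omega^{[1]}_{(X,D,\gamma)}\bigr)$ has dimension greater than $n$.
Choose a resolution $M\to Y$ on which the poles of all forms in $V$ lie in a
reduced snc divisor $\Delta$. Proposition~\ref{prop:log} puts us in
Setting~\ref{set:gauss}, whose notation we adopt.

\subsection*{Step 2: A rank-one sheaf on $X$}

The group $G$ acts on $V$, and $g^*K_{g(y)}=K_y$ for $g\in G$ and general
$y\in Y$. So $G$ permutes the fibres of the Gauss map, and $U$ and $L$ are
$G$-stable. By Reminder~\ref{rem:adapted}, the elements of $L$ are adapted
$p$-forms. They generate a $G$-stable subsheaf
$\sL\subseteq\Omega^{[p]}_{(X,D,\gamma)}$ of rank one. Set
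\[
  \sF:=(\gamma_*\sL)^G\subseteq\Omega^{[p]}_{(X,D,\Id)}.
\]
This sheaf is coherent. It has rank one because $\gamma^*\sF=\sL$ wherever
$\gamma$ is étale.

\subsection*{Step 3: Norms}

For $s\in L$, the symmetric product $N(s):=\prod_{g\in G}g^*s$ is an invariant
adapted tensor lying in the $d$-th power of $\sL$. By Reminder~\ref{rem:adapted},
it descends to a section of $\Sym^{[d]}_\cC\sF$. Let $E$ be the field generated
over $\bC$ by quotients of sections of this sheaf, so that
$\trdeg_\bC E\leq\kappa_\cC(\sF)$. Fix a non-zero $s_0\in L$. For every $s\in L$
and every $t\in\bC$, we have
\[
  \prod_{g\in G}\bigl(t-g^*(s/s_0)\bigr)=\frac{N(t\cdot s_0-s)}{N(s_0)}\in E.
\]
The left side is a monic polynomial in $t$ with root $s/s_0$, and interpolation
shows that its coefficients lie in $E$. All quotients $s/s_0$ are therefore
algebraic over $E$. They generate the function field of $\img\varphi_L$, so
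Proposition~\ref{prop:gauss} gives
\[
  \kappa_\cC(\sF)\geq\trdeg_\bC E\geq\dim\img\varphi_L\geq p\geq1.
\]
Hence $(X,D)$ is not special. \qed

\end{document}
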